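# A short proof of the degrees-of-freedom region of the MIMO interference channel with delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaze and Varanasi determined the degrees-of-freedom (DoF) region of the two-user MIMO interference channel with delayed channel state information at the transmitters (CSIT). We give a short, self-contained proof for all antenna numbers. We describe the region by three inequalities per user in two auxiliary parameters. In the converse, each parameter measures the information that a transmitter leaks to the unintended receiver. In the achievability proof, it is the fraction of time spent sending fresh symbols. One linear scheme, analysed by one rank identity, attains exactly the three converse bounds for every choice of the parameters.

## 1. The theorem

Throughout, $\{i,j\}=\{1,2\}$. Transmitter $i$ has $M_i\ge1$ antennas and receiver $i$ has $N_i\ge1$. In slot $t$,

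$$Y_i(t)=H_{i1}(t)X_1(t)+H_{i2}(t)X_2(t)+Z_i(t),\qquad \mathbb E\|X_i(t)\|^2\le P .$$

All entries of the channel matrices and noise vectors are i.i.d. $\mathcal{CN}(0,1)$. We call such arrays *standard Gaussian*. Write $H(t)$ for the four matrices of slot $t$, $H^t$ for those up to slot $t$, and $H$ for all of them.

The messages $W_1,W_2$ are uniform and independent of each other, the channel and the noise. The input $X_i(t)$ is a function of $(W_i,H^{t-1})$. Receiver $i$ wants $W_i$. It learns its incoming matrices immediately and the others one slot later.

The DoF region $\mathcal D$ is the set of limits, as $P\to\infty$, of $(R_1(P),R_2(P))/\log P$, where the rates are achievable with vanishing error probability. Put

$$N=N_1+N_2,\qquad m_i=\min(M_i,N_j),\qquad a_i=\min(M_i,N).$$

*Condition $i$* is the chain of inequalities

$$M_i>N-M_j>N_i>N_j>M_j>N_j\frac{N_j-M_j}{N_i-M_j}.$$

Let $\mathcal V$ be the set of $(d_1,d_2)\ge0$ satisfying, for $i=1,2$,

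$$d_i\le\min(M_i,N_i),\tag{V1}$$

$$d_j+\frac{m_i}{a_i}\,d_i\le\min(N_j,M_1+M_2),\tag{V2}$$

$$d_1+d_2\le\min\{M_1+M_2,\ N,\ \max(M_1,N_2),\ \max(M_2,N_1)\},\tag{V3}$$

$$d_i+\frac{N_i+2N_j-M_j}{N_j}\,d_j\le N\quad\text{if Condition $i$ holds}.\tag{V4}$$

The main theorem of Vaze and Varanasi [1] is that $\mathcal D=\mathcal V$.

We prove it through a third region. Let $\mathcal R$ be the set of $(d_1,d_2)\ge0$ for which some $\tau=(\tau_1,\tau_2)\in[0,1]^2$ satisfies, for $i=1,2$,

$$d_i+m_j\tau_j\le N_i,\tag{I$_i$}$$

$$d_i\le a_i\tau_i,\tag{II$_i$}$$

$$d_i+m_j\tau_j\le m_j+(N-m_j)\tau_i.\tag{III$_i$}$$

Equivalently, $d_i\le F_i(\tau)$, where

$$F_i(\tau)=\min\{\,N_i-m_j\tau_j,\ \ a_i\tau_i,\ \ m_j(1-\tau_j)+(N-m_j)\tau_i\,\}.$$

**Theorem.** *For all antenna numbers, $\mathcal D=\mathcal R=\mathcal V$. This remains true if both receivers know all matrices immediately, or if transmitter $i$ learns only the past values of its cross matrix $H_{ji}$.*

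The second sentence covers Corollaries 1 and 2 of [1].

## 2. Previous proofs and what is new

Retransmitting overheard interference is the idea of Maddah-Ali and Tse [2]. For the present channel, the main earlier work is as follows.

- **Vaze and Varanasi [1]** split the antenna configurations into twelve subcases and achieve the corner points one at a time. Their converse introduces the "statistical equivalence" of receive antennas. It imports (V3), and a step in the proof of (V4), from the perfect-CSIT theory [3].
- **Ghasemi, Motahari and Khandani [4]** independently obtained achievable regions and proved them tight in some cases. Their basic scheme sends fresh symbols and then combinations of past interference. They require every symbol to be resolvable and check this class by class. They show that it can fail, and design other schemes for the configurations satisfying Condition 1 or 2.
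- **Yi, Yang, Gesbert and Kobayashi [5]** give the most unified complete proof known to me. It also covers imperfect current CSIT, which we do not treat. They already avoid corner points by using a parametrized scheme. That scheme uses block-Markov coding, interference quantization, rate splitting, power allocation and backward decoding. Their converse uses an extremal entropy inequality, estimates of ergodic MIMO capacities, and the perfect-CSIT bounds.
- **Rezaee, Schreier, Guillaud and Clerckx [6]** give an achievable scheme with a unified structure across antenna configurations. I know this paper only from its abstract, which concerns achievability, so I make no detailed comparison with its analysis.

The region $\mathcal V$ is not new. The contribution is the proof, which rests on two points.

1. **The basic scheme of [4] is optimal for every configuration once the symbols need not be resolvable.** An ordinary outer code achieves the rank of the received signal minus the rank of the interference. Two uses of a classical rank identity show that this difference is exactly $F_i(\tau)$ per slot. No symbol scheduling, quantization, power levels or special decoder is needed.
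2. **Every code obeys the same bounds $F_i(\tau)$.** Thus $\mathcal D=\mathcal R$ is proved with no antenna cases, no corner points and no matching of polygons. Condition $i$ appears only in the last section, where $\tau$ is eliminated. The perfect-CSIT bound (V3) comes out as a consequence.

The converse reuses two ideas of [1], antenna symmetry and projection away from the interferer. Both are proved below.

Besides basic entropy calculus, we use one textbook coding result, *treating interference as noise* [7, Ch. 6]. On a memoryless interference channel with independent inputs $u_1,u_2$ and outputs $y_1,y_2$, random codebooks drawn from the input laws simultaneously achieve any rates with $R_i<I(u_i;y_i)$ or $R_i=0$.

### A projection used in both directions

Consider one slot. Almost surely $H_{12}$ has rank $m_2$. Let $Q$ be an $(N_1-m_2)\times N_1$ matrix with orthonormal rows and $QH_{12}=0$, chosen as a measurable function of $H_{12}$. Empty matrices are allowed throughout. Since $Q$ is independent of $(H_{11},H_{21})$,

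$$\begin{bmatrix}H_{21}\\ QH_{11}\end{bmatrix}\ \text{ is a standard Gaussian $(N-m_2)\times M_1$ matrix.}\tag{1}$$

Taking the quotient by the column space of $H_{12}$ gives, almost surely,

$$\operatorname{rk}\begin{bmatrix}H_{11}&H_{12}\\ H_{21}&0\end{bmatrix}=m_2+\min(M_1,N-m_2).\tag{2}$$

## 3. Achievability: $\mathcal R\subseteq\mathcal D$

The following identity is classical (see [8], and [9] for a version with several terms).

**Lemma 1.** *For fixed complex matrices $A,B,C$ of compatible sizes and almost every $G$,*

$$\operatorname{rk}(A+BGC)=\min\left\{\operatorname{rk}\begin{bmatrix}A&B\end{bmatrix},\ \operatorname{rk}\begin{bmatrix}A\\ C\end{bmatrix}\right\}.$$

*Proof.* Minors are polynomials in $G$, so the maximum rank is attained almost everywhere. Let $A'=A+BGC$ attain it. Replacing $A$ by $A'$ changes neither rank on the right, so both are at least $\operatorname{rk}A'$.

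Suppose both are larger. Then some column $b$ of $B$ is outside the column space of $A'$, and some row $c$ of $C$ is outside its row space. Hence

$$\ker(A'+bc)=\ker A'\cap\ker c\subsetneq\ker A'.$$

But $A'+bc$ is obtained by adding $1$ to an entry of $G$. This contradicts maximality. ∎

### The scheme

Let $\tau_i=k_i/\ell$ be rational, and use frames of $\ell$ slots. In its first $k_i$ slots, transmitter $i$ sends a vector $u_i\in\mathbb C^{M_ik_i}$, one entry per antenna per slot. It then knows the interference it has caused, namely $C_iu_i$, where

$$C_i=\operatorname{diag}\big(H_{ji}(1),\dots,H_{ji}(k_i)\big).$$

In the remaining slots it sends $G_iC_iu_i$. Here $G_i$ is a fixed matrix of size $M_i(\ell-k_i)\times N_jk_i$.

### The rank at a receiver

By symmetry, consider receiver 1. For $i=1,2$ write

$$D_i=\operatorname{diag}\big(H_{1i}(1),\dots,H_{1i}(\ell)\big)=\begin{bmatrix}A_i&B_i\end{bmatrix},$$

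where $A_i$ holds the columns of the first $k_i$ slots. The noiseless received vector is

$$L_1u_1+L_2u_2,\qquad L_i=A_i+B_iG_iC_i.$$

The matrix $A_2$ is $C_2$ followed by zero rows, and $B_2$ vanishes in the rows occupied by $C_2$. So $L_2$ and $C_2$ have the same row space, and almost surely

$$\operatorname{rk}L_2=\operatorname{rk}C_2=\ell m_2\tau_2.$$

**Lemma 2.** *For almost every $(H,G_1,G_2)$,*

$$\operatorname{rk}\begin{bmatrix}L_1&L_2\end{bmatrix}-\operatorname{rk}L_2=\ell F_1(\tau).$$

*Proof.* Apply Lemma 1 to $[L_1\ \ L_2]=[A_1\ \ L_2]+B_1G_1[C_1\ \ 0]$:

$$\operatorname{rk}\begin{bmatrix}L_1&L_2\end{bmatrix}=\min\left\{\operatorname{rk}\begin{bmatrix}D_1&L_2\end{bmatrix},\ \operatorname{rk}\begin{bmatrix}A_1&L_2\\ C_1&0\end{bmatrix}\right\}.$$

Apply it again to each term, now with $G_2$ as the variable. The first alternative in Lemma 1 replaces $L_2$ by $D_2$. The second replaces $L_2$ by $A_2$ and appends the rows $[0\ \ C_2]$, which then clear $A_2$ by row operations. Thus $\operatorname{rk}[L_1\ \ L_2]$ is the least of

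$$\operatorname{rk}\begin{bmatrix}D_1&D_2\end{bmatrix},\qquad \operatorname{rk}D_1+\operatorname{rk}C_2,\qquad \operatorname{rk}\begin{bmatrix}A_1&D_2\\ C_1&0\end{bmatrix},\qquad \operatorname{rk}\begin{bmatrix}A_1\\ C_1\end{bmatrix}+\operatorname{rk}C_2 .$$

Up to permutations, each of these matrices is block diagonal over the slots. In the third, each of the first $k_1$ slots contributes the rank (2), and every later slot contributes $m_2$. In the others, every nonzero block is standard Gaussian and so has full rank. After subtracting $\ell m_2\tau_2$ and dividing by $\ell$, the four numbers become

$$\min(N_1,M_1+M_2)-m_2\tau_2,\qquad \min(N_1,M_1),$$

$$m_2(1-\tau_2)+\tau_1\min(M_1,N-m_2),\qquad a_1\tau_1 .$$

In the first three, every alternative containing $M_1$ is at least $M_1\tau_1\ge a_1\tau_1$. Also $N_1\ge N_1-m_2\tau_2$. Deleting these redundant alternatives leaves $F_1(\tau)$. ∎

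By Fubini's theorem, we can fix deterministic $G_1,G_2$ for which Lemma 2 and its counterpart at receiver 2 hold for almost every $H$.

### From rank to rate

Draw the entries of $u_1,u_2$ independently and uniformly from the unit disc. Multiply all transmissions by $\gamma\sqrt P$. For a small enough constant $\gamma>0$, the power constraint holds in every slot for every value of $u_i$.

A frame is now one use of a memoryless interference channel with inputs $u_i$ and outputs $(y_i,H)$, where

$$y_1=\gamma\sqrt P\,(L_1u_1+L_2u_2)+z_1.$$

One idle slot after the last frame lets both receivers learn all the matrices.

For a fixed matrix $L$, a vector $u$ uniform on a product of discs, and independent standard Gaussian noise $z$,

$$h(\sqrt P\,Lu+z)=\operatorname{rk}(L)\log P+O(1).$$

Indeed, the component orthogonal to the range of $L$ is independent noise. On the range, the Gaussian maximum-entropy bound gives "$\le$". Dropping the noise gives "$\ge$", because $Lu$ has a bounded density there.

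For almost every fixed $H$, Lemma 2 therefore gives

$$I(u_1;y_1)=h(y_1)-h(y_1\mid u_1)=\ell F_1(\tau)\log P+O(1),$$

with a constant depending on $H$. The same holds for user 2. Mutual information is nonnegative, so Fatou's lemma yields

$$\liminf_{P\to\infty}\frac{I(u_i;y_i\mid H)}{\ell\log P}\ge F_i(\tau),\qquad i=1,2.$$

Now let $d\in\mathcal R$ and $\varepsilon>0$. By continuity, some rational $\tau$ has $F_i(\tau)>d_i-\varepsilon$ for both $i$. Coding across frames and treating interference as noise achieves the rates $\max(d_i-\varepsilon,0)\log P$ for all large $P$. Letting $\varepsilon\to0$ slowly enough as $P\to\infty$ gives $d\in\mathcal D$. Transmitter $i$ has used only past values of $H_{ji}$. ∎

**Example.** Take $(M_1,M_2,N_1,N_2)=(6,2,4,3)$ and $\tau=(\tfrac13,1)$. With the users exchanged, this is the example in [4] where the scheme fails: a receiver obtains 11 independent equations in 12 unknowns. With the outer code, the same scheme achieves $(F_1,F_2)=(\tfrac53,2)$, which is a corner of $\mathcal V$.

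## 4. Converse: $\mathcal D\subseteq\mathcal R$

Let $n$ be the block length and $P\ge2$. A signal without a time index denotes all $n$ slots. The constants in $O(n)$ depend only on the antenna numbers, and not on $P$ or the code.

**Lemma 3.** *Let $W$ be a message independent of $H$, and let $X(t)\in\mathbb C^M$ be a function of $(W,H^{t-1})$ with finite power. Let*

$$V(t)=K(t)X(t)+Z(t)\in\mathbb C^k,$$

*where $K(t)$ is a standard Gaussian matrix determined by $H(t)$, and $Z$ is standard Gaussian and independent of $(W,H)$. Put $J_r=I(W;V_1,\dots,V_r\mid H)$, where subscripts denote coordinates. Then for $1\le r\le k$,*

$$J_k\le\frac{\min(k,M)}{\min(r,M)}\,J_r+O(n).$$

*Proof.* Let $V^{t-1}$ denote the past of all $k$ coordinates, and set

$$\delta_s(t)=h\big(V_s(t)\mid V_1(t),\dots,V_{s-1}(t),V^{t-1},H\big)-\log\pi e .$$

The chain rule, and the fact that conditioning reduces entropy, give

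$$J_k=\sum_t\sum_{s\le k}\delta_s(t),\qquad J_r\ge\sum_t\sum_{s\le r}\delta_s(t).\tag{3}$$

Fix $t$. The variables $(H(t),\dots,H(n),Z(t))$ are independent of $(X(t),V^{t-1},H^{t-1})$. Hence $H$ may be replaced by $(H^{t-1},K(t))$ in the definition of $\delta_s$. Moreover, the pairs (row $s$ of $K(t)$, $V_s(t)$) are exchangeable given $(V^{t-1},H^{t-1})$.

Removing $V_s(t)$ from the conditioning in $\delta_{s+1}$ therefore turns it into $\delta_s$. Adding $W$ to the conditioning turns it into $0$. So

$$\delta_1\ge\delta_2\ge\dots\ge\delta_k\ge0 .$$

If $k>M$, let $\lambda$ be a unit row vector annihilating the matrix formed by the first $M+1$ rows of $K(t)$. Given $H$, the sum $\sum_{s\le M+1}\lambda_sV_s(t)$ is $\mathcal{CN}(0,1)$ noise. Therefore

$$\delta_{M+1}\le \kappa:=\mathbb E\log|\lambda_{M+1}|^{-2}.$$

By unitary invariance, $\lambda$ spans a uniformly random line. Thus $|\lambda_{M+1}|^2$ has the bounded density $M(1-x)^{M-1}$ on $[0,1]$, and $\kappa$ is finite. If $k\le M$, put $\kappa=0$.

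Let $k'=\min(k,M)$ and $r'=\min(r,M)$. The initial averages of a nonincreasing sequence are nonincreasing, so

$$\sum_{s\le k}\delta_s\le\sum_{s\le k'}\delta_s+k\kappa\le\frac{k'}{r'}\sum_{s\le r'}\delta_s+k\kappa\le\frac{k'}{r'}\sum_{s\le r}\delta_s+k\kappa .$$

Sum over $t$ and use (3). ∎

Give both receivers all of $H$. For an achievable pair $(R_1,R_2)$, take a code long and reliable enough that Fano's inequality gives

$$nR_i\le I(W_i;Y_i\mid H)+n.\tag{4}$$

Define the leakage per interference dimension by

$$T_i=\frac1{m_i}\,I(W_i;Y_j\mid W_j,H).$$

Given $(W_2,H)$, the contribution of $X_2$ can be subtracted from every output. Lemma 3 then applies with $W=W_1$ and $X=X_1$.

**Range of $T_1$.** Take $K=H_{21}$ and $r=1$. Since $J_1\le n\log(1+P)$,

$$0\le T_1\le n\log P+O(n).\tag{5}$$

**Bound II.** Take $K=\begin{bmatrix}H_{21}\\ H_{11}\end{bmatrix}$ and $r=N_2$, so that $J_r=m_1T_1$. By (4) and the independence of the messages,

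$$nR_1\le I(W_1;Y_2,Y_1\mid W_2,H)+n\le a_1T_1+O(n).\tag{6}$$

**Bound I.** By (4) and the chain rule,

$$nR_1+m_2T_2\le I(W_1,W_2;Y_1\mid H)+n.\tag{7}$$

The current matrices are independent of the current inputs, so $\mathbb E\|Y_1(t)\|^2\le N_1(1+2P)$. The maximum-entropy bound gives

$$nR_1+m_2T_2\le nN_1\log P+O(n).\tag{8}$$

**Bound III.** In each slot, complete $Q$ to a unitary matrix depending only on $H_{12}$. This splits $Y_1$ into $m_2$ coordinates $Y'$ and the projection

$$Y''=QH_{11}X_1+QZ_1.$$

The rotated noise is standard Gaussian and independent of $(W_1,W_2,H,Z_2)$. In particular, $Y'$ and $Y''$ are independent given $(W_1,W_2,H)$, so

$$I(W_1,W_2;Y_1\mid H)\le I(W_1,W_2;Y'\mid H)+I(W_1,W_2;Y''\mid H).$$

The first term is at most $nm_2\log P+O(n)$, by the same maximum-entropy bound. Since $Y''$ does not involve $W_2$, the second equals

$$I(W_1;Y''\mid W_2,H)\le I(W_1;Y_2,Y''\mid W_2,H)\le(N-m_2)T_1+O(n).$$

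The last step is Lemma 3 with the matrix (1) and $r=N_2$. By (7),

$$nR_1+m_2T_2\le nm_2\log P+(N-m_2)T_1+O(n).\tag{9}$$

All these bounds also hold with the users exchanged. Given $d\in\mathcal D$, choose such a code for each $P$. By (5), the pair $(T_1,T_2)/(n\log P)$ has a limit point $\tau\in[0,1]^2$ as $P\to\infty$. Dividing (8), (6) and (9) by $n\log P$ and passing to this limit gives (I), (II) and (III). Hence $d\in\mathcal R$. ∎

This proves $\mathcal D=\mathcal R$ under each of the stated assumptions on channel knowledge.

## 5. Eliminating the parameters: $\mathcal R=\mathcal V$

When $M_2<N$, the inequality in (V4) for $i=1$ can be rewritten as

$$\frac{d_2}{N_2}+\theta\le1,\qquad\text{where }\ \theta=\frac{d_1+d_2-M_2}{N-M_2}.\tag{10}$$

**Proof that $\mathcal R\subseteq\mathcal V$.** Bounds (I$_i$) and (II$_i$) give (V1), and hence $d_1+d_2\le\min(M_1+M_2,N)$. Bounds (I$_j$) and (II$_i$) give

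$$d_j+\frac{m_i}{a_i}\,d_i\le N_j.$$

Since $m_i\le a_i$, this proves (V2). It also gives

$$d_1+d_2\le\frac{a_iN_j}{m_i}\le\frac{M_iN_j}{\min(M_i,N_j)}=\max(M_i,N_j),$$

which completes (V3).

Under Condition 1 we have $m_1=N_2$ and $m_2=a_2=M_2$. Then (II$_2$) and (III$_1$) give $\theta\le\tau_1$, while (I$_2$) gives $d_2/N_2\le1-\tau_1$. Adding them yields (10). Condition 2 is symmetric. ∎

**Proof that $\mathcal V\subseteq\mathcal R$.** Let $d\in\mathcal V$ and put $\sigma_i=d_i/a_i$, which lies in $[0,1]$ by (V1). At $\tau=\sigma$, both bounds (II) hold with equality, and both bounds (I) follow from (V2). If both bounds (III) hold, we are done. Otherwise we may assume by symmetry that (III$_1$) fails:

$$m_2+(N-m_2)\sigma_1<d_1+m_2\sigma_2\le N_1 .$$

Then $m_2<N_1$, so $m_2=a_2=M_2$, and this reads

$$M_2+(N-M_2)\sigma_1<d_1+d_2\le N_1.\tag{11}$$

We draw two consequences from (11).

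- Since $d_2\le M_2$, we have $(N-M_2)\sigma_1<d_1\le M_1\sigma_1$. Hence $M_1>N-M_2>N_2$, and $m_1=N_2$.
- Since $d_1\le N\sigma_1$, we have $M_2(1-\sigma_1)<d_2$. Also $d_2\le N_2(1-\sigma_1)$ by (I$_2$). Hence $M_2<N_2$, that is, $N-M_2>N_1$.

We claim that (10) holds. If it fails, then $d_2\le M_2$ and $d_1+d_2\le N_1$ give

$$\frac{M_2}{N_2}\ge\frac{d_2}{N_2}>1-\theta\ge\frac{N_2}{N-M_2}.$$

Thus $M_2(N_1-M_2)>N_2(N_2-M_2)$. Together with $M_2<N_2$, this forces $N_1>N_2$. We have now obtained every inequality of Condition 1. So (10) is one of the constraints defining $\mathcal V$, a contradiction.

Finally, take $\tau=(\theta,\sigma_2)$. By (11) and (10), $\sigma_1<\theta\le1$. All six bounds hold:

- (I$_1$) and (II$_2$) do not involve $\tau_1$, so they are unchanged.
- (II$_1$) holds because $\theta>\sigma_1$.
- (III$_1$) holds with equality, by the definition of $\theta$.
- (I$_2$) is (10), and it implies (III$_2$) because $m_1=N_2$.

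Hence $d\in\mathcal R$. This completes the proof of the theorem. ∎
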